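\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[A weak type estimate for the Riemann tensor]{A weak type estimate for the Riemann tensor: Applications to collapse in codimension one, special holonomy and the first Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
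On a complete $n$-manifold with Ricci curvature bounded below, we estimate the weak $L^1$ norm of the full curvature tensor by the Dirichlet energy of a tensor or spinor field, on the set where this field has trivial stabilizer. The constant does not depend on the volume. We deduce an $\eps$-regularity theorem in measure for collapse in codimension one, which is the exact range where such a theorem holds under a lower Ricci bound. For manifolds with a parallel spinor, we remove the volume hypothesis from the codimension four $\eps$-regularity theorem, at the unavoidable cost of a set of small relative volume. We also show that closed manifolds with almost non-negative Ricci curvature and $b_1\geq n-1$ are almost flat in measure.
\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a complete connected Riemannian manifold of dimension $n\geq 3$ such that
\begin{equation}\label{ric}
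\Ric\geq -\kappa g,\qquad \kappa\geq 0 .
\end{equation}
We are interested in the size of the Riemann tensor $\Rm$ at a typical point of a geodesic ball $B(p,r)$. The ball is allowed to be \emph{collapsed}, meaning that $r^{-n}\vol B(p,r)$ may be arbitrarily small, and exceptional sets will always be measured relative to the volume of the ball. We write $\fint$ for an average.

Let $G=\SO(n)$ if $M$ is oriented, or $G=\Spin(n)$ if $M$ is given a spin structure. A finite dimensional orthogonal representation $V$ of $G$ defines a bundle $V_M$ over $M$, with the connection $\nabla$ induced by the Levi-Civita connection. For a section $\alpha$ of $V_M$ and a $G$-invariant set $K\subset V$, the condition $\alpha(x)\in K$ does not depend on a choice of frame. We shall assume that
\begin{equation}\label{free}
K\subset V \textrm{ is compact and $G$-invariant, and $G$ acts freely on $K$.}
\end{equation}
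The basic example is the set of $(n-1)$-tuples of vectors of $\R^n$ which are close to being orthonormal, with $G=\SO(n)$.

\begin{theorem}\label{main}
Assume \eqref{ric} and \eqref{free}. There is a constant $C$, depending only on $n$, $V$ and $K$, with the following property. If $\alpha$ is a smooth section of $V_M$ over $B=B(p,2r)$ and $a:=(\fint_B|\nabla\alpha|^2)^{1/2}<\infty$, then for all $\la>0$
\begin{equation}\label{mainest}
\vol\{x\in B(p,r);\ \alpha(x)\in K,\ |\Rm(x)|>\la\}\leq \frac{C}{\la}\Big(a^2+\frac{a}{r}+\kappa\Big)\vol B .
\end{equation}
\end{theorem}

The section $\alpha$ is not required to solve any equation. Since $\Rm$ is a commutator of two covariant derivatives and $a$ involves only one, the estimate gains a derivative from the one-sided bound \eqref{ric}. The weak $L^1$ norm in \eqref{mainest} cannot be replaced by the $L^1$ norm, even for hyperk\"ahler $4$-manifolds; see Proposition \ref{example}.\\

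\textbf{Application to collapse in codimension one.}
For $0\leq k\leq n$ and $\eps>0$, we say that $(M,p)$ is \emph{$(k,\eps)$-split} if $\Ric\geq-\eps g$ and $B(p,1/\eps)$ is within pointed Gromov--Hausdorff distance $\eps$ of a ball of radius $1/\eps$ in a product $\R^k\times Y$, with $Y$ a length space.

For non-collapsed manifolds with a small two-sided Ricci bound, Cheeger and Naber \cite{CN} proved that an almost splitting of $\R^{n-3}$ forces a lower bound on the harmonic radius, and hence a pointwise curvature bound for Einstein metrics. This gives a priori $L^q$ bounds on $\Rm$ for $q<2$, and Jiang--Naber \cite{JN} reached $q=2$. Under a lower Ricci bound, there are integral estimates for the Ricci tensor of a non-collapsed ball: in $L^q$ for $q<1$ by Jiang--Naber (see \cite{Na}), and in $L^1$ for K\"ahler metrics by Jiang--Liu \cite{JL}. Fractional moments of the scalar curvature of collapsed balls are estimated in \cite{Sc}, with a bound which grows as the volume of the ball goes to $0$.

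Pointwise $\eps$-regularity is false for collapsed manifolds, as Anderson showed in \cite{An}. It can be recovered under further hypotheses: a small $L^2$ norm of $\Rm$ for Einstein $4$-manifolds (Cheeger--Tian \cite{CT}), or a local fundamental group of maximal nilpotent rank (Naber--Zhang \cite{NZ}). In the absence of such hypotheses, the natural problem is whether $\eps$-regularity survives \emph{in measure}; compare the conjectures in the last section of \cite{CN}. In other words, given $\eta>0$, one asks whether
\begin{equation}\label{inmeasure}
\vol\{x\in B(p,1);\ |\Rm(x)|>\eta\}\leq \eta\,\vol B(p,1)
\end{equation}
as soon as $(M,p)$ is $(k,\eps)$-split with $\eps$ small. Under a lower Ricci bound we obtain a complete answer.

\begin{theorem}\label{codim1}
Let $k\geq n-1$. For each $\eta>0$ there is $\eps=\eps(n,\eta)>0$ such that \eqref{inmeasure} holds for every $(k,\eps)$-split pointed manifold $(M,p)$ of dimension $n$. This statement is false for each $k\leq n-2$.
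\end{theorem}

To our knowledge, the case $k=n-1$ is new even for Ricci-flat $4$-manifolds.\\

\textbf{Application to special holonomy.}
When $M$ carries an almost parallel spinor, we reach the whole range $k\geq n-3$ of the codimension four theorem.

\begin{theorem}\label{spinor}
Let $n\geq 4$ and $k\geq n-3$. For each $\eta>0$ there is $\eps=\eps(n,\eta)>0$ such that \eqref{inmeasure} holds for every $(k,\eps)$-split pointed spin manifold $(M,p)$ which has a smooth spinor $\psi$ on $B(p,2)$ with
\begin{equation}\label{almostpar}
\fint_{B(p,2)}\big(|\nabla\psi|^2+(|\psi|-1)^2\big)\leq\eps .
\end{equation}
This statement is false for each $k\leq n-4$, even for parallel spinors.
\end{theorem}

Manifolds with holonomy contained in $\mathrm{SU}(m)$, $\mathrm{Sp}(m)$, $G_2$ or $\Spin(7)$ have a parallel spinor \cite{Wa}, so Theorem \ref{spinor} solves the problem for all of them.

The two theorems give information on arbitrary collapsing sequences. Suppose that pointed $n$-manifolds $(M_i,p_i)$ with $\Ric\geq-(n-1)g_i$, equipped with the measures $\vol/\vol B(p_i,1)$, converge in the pointed measured Gromov--Hausdorff sense to $(X,p,\nu)$. By Cheeger--Colding \cite{CC2} and Colding--Naber \cite{CoN}, there is an integer $k$, the \emph{essential dimension} of $X$, such that $\R^k$ is the only tangent cone at $\nu$-almost every point.

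\begin{corollary}\label{tight}
Assume that $k\geq n-1$, or else that $k\geq n-3\geq 1$ and each $M_i$ has a spinor $\psi_i$ of length $1$ with $\sup_i\|\nabla\psi_i\|_{L^\infty}<\infty$. Then for every $R>0$
\[
\lim_{\la\to\infty}\ \sup_i\ \frac{\vol\{x\in B(p_i,R);\ |\Rm(x)|>\la\}}{\vol B(p_i,R)}=0 .
\]
\end{corollary}

\begin{remark}
For Riemannian metrics with a small \emph{two-sided} Ricci bound, one expects \eqref{inmeasure} for all $k\geq n-3$, with no spinor. We do not prove this in the cases $k=n-2$ and $k=n-3$, which remain open. What is missing there is a section $\alpha$ of small energy to which Theorem \ref{main} applies.
\end{remark}

\begin{remark}
Theorem \ref{main} also covers some collapses of higher codimension. An element of $\mathrm{SU}(m)$ fixing $m-1$ vectors independent over $\mathbb{C}$ is the identity, and so is an element of $G_2$ fixing a non-associative $3$-plane pointwise. On a manifold with one of these holonomy groups, one can therefore form $\alpha$ from the parallel forms defining the structure and from $m-1$, respectively $3$, differentials in such a position.
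\end{remark}

\textbf{Application to the first Betti number.}
Anderson \cite{An} constructed closed almost Ricci-flat manifolds of bounded diameter, with $b_1=n-1$, which do not fibre over the circle. Such manifolds are nevertheless almost flat outside a set of small relative volume.

\begin{corollary}\label{betti}
There is $C=C(n)$ such that, if $M$ is closed with diameter at most $1$, satisfies \eqref{ric} with $\kappa\leq 1$, and has $b_1(M)\geq n-1$, then for all $\la>0$
\[
\vol\{|\Rm|>\la\}\leq C\kappa\,(1+\la^{-1})\vol M .
\]
\end{corollary}

\textbf{Outline.} A lower Ricci bound controls the Hodge Laplacian on functions and $1$-forms, whereas the Weitzenb\"ock term on $2$-forms contains the tensor $\Rm$ that we want to estimate. Section \ref{sec:res} gives a weak type bound for the resolvent on $1$-forms. In Section \ref{sec:frame} we use a moving frame to transfer it to forms of every degree. Theorem \ref{main} is proved in Section \ref{sec:main}, by applying this to the derivatives of the frame itself, and the applications are proved in Section \ref{sec:appl}. Section \ref{sec:ex} shows that the results are sharp.

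\section{The resolvent on $1$-forms}\label{sec:res}

\subsection{Setup}
Let $\delta$ be the formal adjoint of $d$, let $D=d+\delta$, and let $\Delta_q$ be the restriction of $D^2$ to $q$-forms, so that $\Delta_1=\nabla^*\nabla+\Ric$. We write $\|\cdot\|_q$ for the norm of $L^q(M)$. As $M$ is complete, $D$ and $D^2$ are essentially self-adjoint on smooth compactly supported forms \cite{Ch}. In particular, on such forms, the resolvent of $D^2$ commutes with $d$ and with $\delta$. For $\mu>\kappa$ we set
\[
\Pi_\mu:=d\delta\,(\Delta_1+\mu)^{-1}.
\]
The identity $\|d\delta w\|_2^2+\|\delta dw\|_2^2=\|\Delta_1w\|_2^2$ extends by density to the domain of $\Delta_1$, so $\Pi_\mu$ has norm at most $1$ on $L^2$. If $f$ is a function and $\zeta$ is a $2$-form, both smooth with compact support, then
\begin{equation}\label{Piid}
\Pi_\mu\delta\zeta=0,\qquad \|df-\Pi_\mu df\|_2=\|\mu\, d(\Delta_0+\mu)^{-1}f\|_2\leq\sqrt{\mu}\,\|f\|_2 ,
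\end{equation}
where the inequality comes from the spectral theorem.

\subsection{The weak type bound}
The next result belongs to the theory of Riesz transforms under a lower Ricci bound, see Bakry \cite{Ba} and Coulhon--Duong \cite{CD}. We include a proof. The idea of replacing the Calder\'on--Zygmund decomposition by an obstacle problem is taken from Ouyang--Spector--Stockdale \cite{OSS}, and the truncation argument is in the manner of Brezis--Strauss \cite{BS}. For the scalar Riesz transform on an arbitrary complete manifold we refer to \cite{CJLL}.

\begin{proposition}\label{weak}
Assume \eqref{ric} and let $\mu>\kappa$. For every $1$-form $h\in L^1\cap L^2$ and $\la>0$,
\[
\vol\{|\Pi_\mu h|>\la\}\leq 2\la^{-1}\|h\|_1 .
\]
\end{proposition}

\begin{proof}
Let $\mathcal{H}$ be the Hilbert space of real $1$-forms $w\in H^1_{\rm loc}$ such that $Q(w,w)<\infty$, where
\[
Q(w,v):=\int_M\langle\nabla w,\nabla v\rangle+(\Ric+\mu g)(w,v).
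\]
We have $Q(w,w)\geq(\mu-\kappa)\|w\|_2^2$. The functional
\[
J(w):=\tfrac12Q(w,w)-\int_M\langle h,w\rangle+\la\|w\|_1\in\R\cup\{+\infty\}
\]
is convex, coercive and lower semicontinuous on $\mathcal{H}$, and $J(0)=0$. It therefore has a minimizer $w\in\mathcal{H}\cap L^1$. Comparing $w$ with $w\pm t\phi$, for $\phi$ smooth with compact support, and letting $t\to0$, we find
\[
\Big|Q(w,\phi)-\int_M\langle h,\phi\rangle\Big|\leq\la\|\phi\|_1 .
\]
Thus the distribution $h_0:=h-(\Delta_1+\mu)w$ is a bounded form with $|h_0|\leq\la$, and $w\in H^2_{\rm loc}$ by elliptic regularity. Put $\Omega:=\{w\neq0\}$. The derivative of a Sobolev function vanishes almost everywhere on its zero set. Using this twice, we get
\begin{equation}\label{offOmega}
d\delta w=0\quad\textrm{and}\quad h_0=h\qquad\textrm{almost everywhere on } M\setminus\Omega .
\end{equation}

To estimate the volume of $\Omega$, set $\sigma:=w/\max(|w|,s)$ for $s>0$. Then $\sigma\in\mathcal{H}$, and $Q(w,\sigma)\geq0$. Indeed $\Ric+\mu g\geq 0$, while $\langle\nabla w,\nabla\sigma\rangle$ equals $|\nabla w|^2/s$ where $|w|\leq s$, and $(|\nabla w|^2-|d|w||^2)/|w|$ elsewhere. For $0<t<s$ we have $|w-t\sigma|=|w|-t|\sigma|$. Letting $t\to0$ in the inequality $J(w-t\sigma)\geq J(w)$ gives
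\[
\la\|\sigma\|_1\leq\int_M\langle h,\sigma\rangle-Q(w,\sigma)\leq\int_\Omega|h| .
\]
As $s\to0$, the function $|\sigma|$ increases to the indicator function of $\Omega$, so $\la\vol\Omega\leq\int_\Omega|h|$. Together with \eqref{offOmega}, this shows that $\|h_0\|_1\leq\|h\|_1$, and hence that $\|h_0\|_2^2\leq\la\|h\|_1$.

It follows that $w$ and $\Delta_1w$ are in $L^2$, so $w$ is in the domain of $\Delta_1$, and $\Pi_\mu h=\Pi_\mu h_0+d\delta w$. By \eqref{offOmega} and Chebyshev's inequality,
\[
\vol\{|\Pi_\mu h|>\la\}\leq\vol\Omega+\la^{-2}\|h_0\|_2^2\leq2\la^{-1}\|h\|_1 .\qedhere
\]
\end{proof}

\section{The operator $d+\delta$ in a moving frame}\label{sec:frame}

In this section $U\subset M$ is an open set with a smooth orthonormal frame $e=(e_1,\dots,e_n)$, and $(e^1,\dots,e^n)$ is the dual coframe. The frame need not extend outside $U$. All constants depend only on $n$.

\begin{lemma}\label{clifford}
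Let $\Phi$ be a smooth form, possibly of mixed degree, with compact support in $U$, and let $f_I$ be one of its components in the frame $e$. Then
\[
df_I=h_I-\delta\zeta_I,\qquad |h_I|\leq C\big(|D\Phi|+|\nabla e|\,|\Phi|\big),
\]
for a $1$-form $h_I$ and a $2$-form $\zeta_I$ which are smooth with compact support in $U$.
\end{lemma}

\begin{proof}
The frame identifies $\Phi$ and $D\Phi$ with functions $f$ and $P$ taking values in the exterior algebra $\Lambda\R^n$. Let $c_i$ be exterior multiplication minus interior multiplication by the $i$-th basis vector of $\R^n$. These constant matrices satisfy $c_i^2=-1$ and $c_ic_j=-c_jc_i$ for $i\neq j$. Below, $\equiv$ denotes equality up to terms bounded by $C|\nabla e|\,|\Phi|$. We have $P\equiv\sum_ic_i\,e_i(f)$, and multiplication by $-c_j$ gives
\[
-c_jP\equiv e_j(f)-\sum_{i\neq j}c_jc_i\,e_i(f).
\]
Since $c_jc_i$ is antisymmetric in $i\neq j$, there is a $2$-form $\zeta$ with values in the fixed vector space $\Lambda\R^n$ such that $\zeta(e_i,e_j)=c_jc_if$ for $i\neq j$. Applying $\delta$ to each of its components,
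\[
(\delta\zeta)(e_j)=-\sum_i(\nabla_{e_i}\zeta)(e_i,e_j)\equiv-\sum_{i\neq j}c_jc_i\,e_i(f).
\]
Therefore $h:=df+\delta\zeta$ satisfies $h\equiv-\sum_j(c_jP)\,e^j$. The lemma follows on taking the component of index $I$.
\end{proof}

The $2$-form $\zeta$ is modelled on the boundary term in Witten's proof of the positive mass theorem \cite{Wi}. Its role here is to express $df_I$, up to a coexact form, with no curvature term.

\begin{proposition}\label{forms}
Assume \eqref{ric}. Let $\Phi$ be as in Lemma \ref{clifford}, and let $F_1\in L^1$ and $F_2\in L^2$ be non-negative functions such that $|D\Phi|+|\nabla e|\,|\Phi|\leq F_1+F_2$ on $U$. Then for all $\la>0$
\[
\vol\{|\nabla\Phi|>\la\}\leq\frac{C}{\la}\|F_1\|_1+\frac{C}{\la^2}\big(\|F_2\|_2^2+\kappa\|\Phi\|_2^2\big).
\]
\end{proposition}

\begin{proof}
Write $h_I=h'+h''$ with $h':=h_IF_1/(F_1+F_2)$, taken to be $0$ where $F_1+F_2=0$. Both terms are bounded with compact support, $|h'|\leq CF_1$ and $|h''|\leq CF_2$. For $\mu>\kappa$, Lemma \ref{clifford} and \eqref{Piid} give
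\[
df_I=\Pi_\mu h'+\big(\Pi_\mu h''+df_I-\Pi_\mu df_I\big),
\]
and the term in parentheses has $L^2$ norm at most $C\|F_2\|_2+\sqrt\mu\,\|\Phi\|_2$. We apply Proposition \ref{weak} to the first term and Chebyshev's inequality to the second, and let $\mu$ decrease to $\kappa$. This proves the stated bound for $df_I$ in place of $\nabla\Phi$. To finish, note that $|\nabla\Phi|\leq\sum_I|df_I|+C(F_1+F_2)$, and use Chebyshev's inequality for $F_1$ and $F_2$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We identify vectors with $1$-forms, and $n$-tuples of vectors of $\R^n$ with $n\times n$ matrices, on which $G$ acts by left multiplication through the standard map $\varrho:G\to\SO(n)$. Matrices carry the Hilbert--Schmidt norm.

\subsection{Reduction to frames}
Let $v\in K$. By \eqref{free}, the map $\gamma\mapsto\gamma v$ is an embedding of $G$ in $V$. The nearest point projection onto its image defines, on an invariant tubular neighbourhood of the orbit, a smooth equivariant map with values in $G$. We compose this map with $\varrho$ and multiply by an invariant cutoff function. The result is a smooth, compactly supported, equivariant map $\Theta_v:V\to(\R^n)^n$ which takes values in $\SO(n)$ on an invariant neighbourhood of $v$.

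By equivariance, $\Theta_v(\alpha)$ is an $n$-tuple of $1$-forms on $B$, and $|\nabla\Theta_v(\alpha)|\leq\|d\Theta_v\|_{L^\infty}|\nabla\alpha|$. Finitely many of these neighbourhoods cover $K$. Hence it is enough to prove the following: if $\alpha=(\alpha^1,\dots,\alpha^n)$ is a bounded smooth $n$-tuple of $1$-forms on $B$, and $S\subset B(p,r)$ is the set where $\alpha$ is orthonormal, then for all $\la>0$
\begin{equation}\label{goal}
\vol\{x\in S;\ |\Rm(x)|>C\la\}\leq\frac{C\Lambda}{\la}\vol B,\qquad\Lambda:=a^2+\frac ar+\kappa .
\end{equation}
Here and in the rest of the section, constants depend only on $n$. We may assume $\la\geq\Lambda$, since \eqref{goal} is trivial otherwise.

\subsection{Choice of gauge}
We regularize $\alpha$ at the scale $\la^{-1/2}$. Let $\beta=(\beta^1,\dots,\beta^n)$ minimize
\[
\int_B|\nabla\beta|^2+\la|\beta-\alpha|^2
\]
over $H^1(B)$, with no boundary condition. Then $\nabla^*\nabla\beta=\la(\alpha-\beta)$, so $\beta$ is smooth in $B$. Set $b:=|\nabla\beta|$. Comparison with the competitor $\alpha$ gives
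\begin{equation}\label{beta}
\fint_Bb^2\leq a^2,\qquad\fint_B|\beta-\alpha|^2\leq\frac{a^2}{\la},\qquad\fint_B|\nabla^*\nabla\beta|^2\leq\la a^2 .
\end{equation}

Let $U\subset B$ be the open set where $\beta$ is a basis, let $e$ be the orthonormal frame on $U$ obtained from $\beta$ by the Gram--Schmidt process, and put $\Gamma^{ij}:=\langle\beta^i,\beta^j\rangle$. Fix a smooth function $0\leq\vartheta\leq1$ on matrices which is invariant under left multiplication by $\mathrm{O}(n)$, has compact support in $\mathrm{GL}(n,\R)$, and equals $1$ within distance $1/2$ of $\mathrm{O}(n)$. Choose $\varphi\in C_0^\infty(B)$ with $0\leq\varphi\leq1$, $\varphi=1$ on $B(p,r)$ and $|d\varphi|\leq2/r$. Then
\[
\chi:=\varphi\,\vartheta(\beta)
\]
is smooth with compact support in $U$. On its support $\beta$ stays in a fixed compact subset of $\mathrm{GL}(n,\R)$, so that
\begin{equation}\label{onsupp}
|\beta|\leq C,\qquad|\nabla e|+|D\beta^i|+|d\Gamma^{ij}|\leq Cb,\qquad|d\chi|\leq C(b+r^{-1})\qquad\textrm{on }\supp\chi .
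\end{equation}

\subsection{The Ricci term}
The next lemma replaces an upper bound on the Ricci curvature.

\begin{lemma}\label{ricci}
One has $\int_M\chi^2|\Ric|\leq C\Lambda\vol B$.
\end{lemma}

\begin{proof}
For a smooth compactly supported vector field $X$, the integrated Bochner formula reads
\[
\int_M\Ric(X,X)=\int_M(\operatorname{div}X)^2-\operatorname{tr}(\nabla X\circ\nabla X).
\]
For $X=\chi e_i$, the terms $(e_i\chi)^2$ cancel, and the integrand on the right is
\[
2\chi\,d\chi\big((\operatorname{div}e_i)e_i-\nabla_{e_i}e_i\big)+\chi^2\big((\operatorname{div}e_i)^2-\operatorname{tr}(\nabla e_i\circ\nabla e_i)\big).
\]
By \eqref{onsupp} this is at most $C(b^2+b/r)$. Summing over $i$ and using \eqref{beta}, we obtain $\int\chi^2\Scal\leq C(a^2+a/r)\vol B$. Finally, \eqref{ric} implies $|\Ric|\leq\Scal+2n\kappa$.
\end{proof}

\subsection{Second derivatives of the frame}
Let $\omega$ be one of the $1$-forms $\beta^i$ or one of the functions $\Gamma^{ij}$, and set $\Phi_\omega:=\chi^2D\omega$. We have
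\[
\begin{gathered}
D^2\beta^i=\nabla^*\nabla\beta^i+\Ric(\beta^i),\\
D^2\Gamma^{ij}=\langle\nabla^*\nabla\beta^i,\beta^j\rangle+\langle\beta^i,\nabla^*\nabla\beta^j\rangle-2\langle\nabla\beta^i,\nabla\beta^j\rangle .
\end{gathered}
\]
In view of \eqref{onsupp}, the hypothesis of Proposition \ref{forms} holds for $\Phi_\omega$ with
\[
F_1:=C\big(\chi^2|\Ric|+b^2\big),\qquad F_2:=C\big(|\nabla^*\nabla\beta|+b/r\big)
\]
on $B$, both extended by $0$. Lemma \ref{ricci} and \eqref{beta} give $\|F_1\|_1\leq C\Lambda\vol B$ and
\[
\|F_2\|_2^2+\kappa\|\Phi_\omega\|_2^2\leq C\big(\la a^2+a^2r^{-2}+\kappa a^2\big)\vol B\leq C\la\Lambda\vol B,
\]
where we used $\la\geq\Lambda$. Consequently
\begin{equation}\label{Phi}
\vol\{|\nabla\Phi_\omega|>\la\}\leq\frac{C\Lambda}{\la}\vol B .
\end{equation}

It remains to recover the curvature from the forms $\Phi_\omega$. Let $W$ be the open set of points of $B(p,r)$ where $\beta$ is at distance less than $1/2$ from an orthonormal basis. Thus $\chi=1$ on $W$.

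\begin{lemma}\label{koszul}
On $W$ one has $|\Rm|\leq C\big(b^2+\sum_\omega|\nabla\Phi_\omega|\big)$.
\end{lemma}

\begin{proof}
Let $X_i$ be the vector field metrically dual to $\beta^i$, and $T_{ijl}:=(\nabla_{X_i}\beta^j)(X_l)$. Then
\[
T_{ijl}+T_{ilj}=d\Gamma^{jl}(X_i),\qquad T_{ijl}-T_{lji}=d\beta^j(X_i,X_l).
\]
An array with three indices which is symmetric in one pair and antisymmetric in another pair vanishes. Hence each $T_{ijl}$ is a linear combination, with constant coefficients, of the right hand sides above. Differentiating and using \eqref{onsupp}, we get
\[
|dT_{ijl}|\leq C\Big(b^2+\sum_\omega|\nabla d\omega|\Big)\leq C\Big(b^2+\sum_\omega|\nabla\Phi_\omega|\Big)\quad\textrm{on }W .
\]
Now $\nabla\beta^j=\sum_{i,l}T_{ijl}\,\xi^i\otimes\xi^l$, where $(\xi^i)$ is the basis dual to $(X_i)$, which satisfies $|\xi^i|\leq C$ and $|\nabla\xi^i|\leq Cb$. So $|\nabla^2\beta|$ obeys the same bound as $|dT_{ijl}|$. The lemma follows since $\Rm(Y,Z)X_j=\nabla^2_{Y,Z}X_j-\nabla^2_{Z,Y}X_j$ and $(X_j)$ is a uniformly non-degenerate basis.
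\end{proof}

On $S\setminus W$ we have $|\beta-\alpha|\geq1/2$. By \eqref{beta}, the sets $S\setminus W$ and $\{b^2>\la\}$ thus have volume at most $4a^2\la^{-1}\vol B$. At a point of $S$ lying outside these two sets and outside the sets in \eqref{Phi}, Lemma \ref{koszul} gives $|\Rm|\leq C\la$. This proves \eqref{goal} and Theorem \ref{main}.\qed

\section{Collapsed manifolds}\label{sec:appl}

\subsection{Splitting maps}
Let $K_k\subset(\R^n)^k$ be the set of $k$-tuples whose Gram matrix is within distance $1/2$ of the identity. It is compact and invariant, and consists of linearly independent tuples. We use the following part of the almost splitting theorem of Cheeger--Colding \cite{CC1} (see also \cite[Sec.~1]{CN}), which involves no assumption on the volume.

\begin{lemma}[\cite{CC1}]\label{split}
For each $\tau>0$ there is $\eps=\eps(n,\tau)>0$ such that, if $(M,p)$ is $(k,\eps)$-split, there are harmonic functions $u^1,\dots,u^k$ on $B(p,2)$ with
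\[
\fint_{B(p,2)}\Big(\sum_{i,j}\big|\langle du^i,du^j\rangle-\delta^{ij}\big|+\sum_i|\nabla du^i|^2\Big)\leq\tau^2 .
\]
\end{lemma}

In particular $du:=(du^1,\dots,du^k)$ lies in $K_k$ outside a subset of $B(p,2)$ of volume at most $2\tau^2\vol B(p,2)$. We shall always take $\eps\leq\tau^2\leq1$.

\subsection{Proof of Theorem \ref{codim1}}
It suffices to treat $k=n-1$. Assume first that $M$ is oriented. An element of $\SO(n)$ fixing $n-1$ independent vectors is the identity, so $K_{n-1}$ satisfies \eqref{free}. Theorem \ref{main} with $\alpha=du$, $r=1$ and $\la=\eta$ gives
\begin{equation}\label{final}
\vol\{x\in B(p,1);\ |\Rm(x)|>\eta\}\leq C(n)\Big(\tau^2+\frac\tau\eta\Big)\vol B(p,2).
\end{equation}
If $M$ is not orientable, we lift $u$ to the orientation cover $\pi:\widehat M\to M$. For a point $\hat p$ above $p$, the map $\pi:B(\hat p,s)\to B(p,s)$ is onto and at most two-to-one. Integrals of non-negative functions over these balls therefore agree up to a factor at most $2$, and \eqref{final} holds again.

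By the Bishop--Gromov inequality, $\vol B(p,2)\leq C(n)\vol B(p,1)$, and \eqref{inmeasure} follows for $\tau$ small enough. For $k\leq n-2$, the product of $\R^{n-2}$ with a round $2$-sphere, whose radius may be as small as we like, is a counterexample.\qed

\subsection{Proof of Theorem \ref{spinor}}
It suffices to treat $k=n-3$. Let $\Sigma$ be the spinor module, viewed as a real representation of $G=\Spin(n)$, and let
\[
V:=(\R^n)^{n-3}\oplus\Sigma,\qquad K:=K_{n-3}\times\{\psi\in\Sigma;\ 1/2\leq|\psi|\leq2\}.
\]
We check \eqref{free}. Suppose that $\gamma\in\Spin(n)$ fixes $(v_1,\dots,v_{n-3},\psi)\in K$. Then $\varrho(\gamma)$ is a rotation of the $3$-dimensional space $E$ orthogonal to the $v_i$, so $\gamma$ belongs to the even Clifford algebra of $E$. This algebra is isomorphic to the quaternions, hence is a division algebra. As $(\gamma-1)\psi=0$ and $\psi\neq0$, we conclude that $\gamma=1$.

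By Lemma \ref{split} and \eqref{almostpar}, the section $\alpha=(du,\psi)$ has $a^2\leq2\tau^2$ on $B(p,2)$, and lies in $K$ outside a set of volume at most $6\tau^2\vol B(p,2)$. Theorem \ref{main} gives \eqref{final}, and we conclude as above.

For $k\leq n-4$, take the product of $\R^{n-4}$ with a hyperk\"ahler K3 surface. It has a parallel spinor. Its curvature is real analytic and not identically zero, so \eqref{inmeasure} fails for small $\eta$.\qed

\subsection{Proof of Corollary \ref{tight}}
Fix $\eta>0$, and let $\eps$ be given by Theorem \ref{codim1} or Theorem \ref{spinor}, according to the case. Let $x\in X$ be a point with unique tangent cone $\R^k$, and let $x_i\in M_i$ converge to $x$. For every sufficiently small $r>0$, the manifolds $(M_i,r^{-2}g_i,x_i)$ satisfy the hypotheses of the relevant theorem for all large $i$. Thus, for large $i$,
\begin{equation}\label{smallball}
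\vol\{y\in B(x_i,r);\ |\Rm(y)|>\eta r^{-2}\}\leq\eta\vol B(x_i,r).
\end{equation}

We only keep radii $r\leq 1$ for which the sphere of radius $r$ about $x$ is $\nu$-negligible. The measure $\nu$ is locally doubling, so the Vitali covering theorem provides finitely many such balls $B(x^j,r_j)$, centred in $\overline{B}(p,R)$ and with disjoint closures, which cover $\overline{B}(p,R)$ up to a set of measure less than $\eta$. For large $i$, the corresponding balls of $M_i$ are disjoint and contained in $B(p_i,R+2)$, and they cover $B(p_i,R)$ up to a set of volume at most $\eta\vol B(p_i,1)$. For such $i$ and for $\la\geq\eta\max_jr_j^{-2}$, \eqref{smallball} and the Bishop--Gromov inequality give
\[
\vol\{y\in B(p_i,R);\ |\Rm(y)|>\la\}\leq2\eta\vol B(p_i,R+2)\leq C(n,R)\,\eta\vol B(p_i,R).
\]
For each of the finitely many remaining $i$, the curvature is bounded on $B(p_i,R)$. Since $\eta$ is arbitrary, the corollary follows.\qed

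\subsection{Proof of Corollary \ref{betti}}
Choose harmonic $1$-forms $\alpha^1,\dots,\alpha^{n-1}$ with $\fint_M\langle\alpha^i,\alpha^j\rangle=\delta^{ij}$. Let $\omega$ be one of the forms $\alpha^i$ or $(\alpha^i+\alpha^j)/\sqrt2$, $i\neq j$. Then $\fint|\omega|^2=1$, and Bochner's formula gives $\fint|\nabla\omega|^2\leq\kappa$. By Li--Yau \cite{LY}, the first non-zero eigenvalue of $\Delta_0$ is at least $c(n)>0$. With $m:=\fint|\omega|\leq1$, the Poincar\'e and Kato inequalities therefore yield
\[
\fint_M(|\omega|-1)^2=2(1-m)\leq2(1-m^2)=2\fint_M(|\omega|-m)^2\leq C\kappa .
\]
By polarization and Chebyshev's inequality, $\alpha=(\alpha^1,\dots,\alpha^{n-1})$ lies in $K_{n-1}$ outside a set of volume at most $C\kappa\vol M$. We now apply Theorem \ref{main} on $M$, or on its orientation cover, and let $r\to\infty$.\qed

\section{Sharpness of the estimates}\label{sec:ex}

We end by showing that the conclusions of Theorems \ref{main}, \ref{codim1} and \ref{spinor} cannot be improved to $L^1$ bounds, and a fortiori not to pointwise bounds.

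\begin{proposition}\label{example}
There are complete hyperk\"ahler $4$-manifolds $(M_N,p_N)$ converging to $\R^3$ in the pointed Gromov--Hausdorff sense, with triples of $1$-forms $\alpha_N$, such that $\fint_{B(p_N,2)}|\nabla\alpha_N|^2$ is bounded while
\[
\frac1{\vol B(p_N,1)}\int_{B(p_N,1)\cap\{\alpha_N\in K_3\}}|\Rm|\longrightarrow\infty .
\]
\end{proposition}

\begin{proof}
Let $N=L^3$ with $L$ a large integer, and set $s:=1/(4L)$, $m:=(\log N)^{-1/2}$ and $\ell:=m/N$. Let $z_1,\dots,z_N$ be the points of the grid $s\{1,\dots,L\}^3\subset\R^3$. We take for $M_N$ the multi-Taub--NUT space \cite{GH}, with metric
\[
g=H\,dx^2+H^{-1}\theta^2,\qquad H(x)=1+\sum_{j=1}^N\frac{\ell}{2|x-z_j|},\qquad d\theta=*dH .
\]
It projects to $\R^3$, and away from the $z_j$ the fibres are circles on which $\theta$ has period $2\pi\ell$. The volume form is $H\,dx^1\wedge dx^2\wedge dx^3\wedge\theta$. Let $p_N$ lie above $0$.

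Given $x$, let $z_j$ be a nearest centre, let $\rho:=|x-z_j|$, and write $H=1+\ell/(2|x-z_j|)+H_j$. The other centres are at distance at least $s/2$ from $x$. Comparing sums with integrals, we find at the point $x$
\begin{equation}\label{Hj}
H_j+|\partial H_j|\leq Cm,\qquad|\partial^2H_j|\leq Cm\log N .
\end{equation}
Since $H\geq1$, the projection is $1$-Lipschitz and the fibres have length at most $2\pi\ell$. The integral of $\rho^{-1/2}$ along a segment of length $s$ is at most $Cs^{1/2}$. Hence a segment of length $R$ has a lift of length at most $(1+Cm)R+C(R+1)(\ell/s)^{1/2}$, and $M_N$ converges to $\R^3$.

Take $\alpha_N=(dx^1,dx^2,dx^3)$, whose Gram matrix is $H^{-1}\mathrm{Id}$. The functions $x^i$ are harmonic on the Ricci-flat manifold $M_N$, so $\nabla^*\nabla\alpha_N=0$. As $\alpha_N$ is bounded, the Caccioppoli and Bishop--Gromov inequalities bound $\fint_{B(p_N,2)}|\nabla\alpha_N|^2$.

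By O'Neill's formula, the formula for a conformal change of metric, and the harmonicity of $H$, the sectional curvature of the horizontal lift of the $(x^1,x^2)$-plane is
\[
\frac{\partial_3^2H}{2H^2}+O\big(|\partial H|^2\big).
\]
Let $A_j$ be the set where $N^{-2/3}\leq|x-z_j|\leq N^{-1/2}$ and $x-z_j$ makes an angle at most $\pi/6$ with the $x^3$-axis. For large $N$ these sets are disjoint and their preimages lie in $B(p_N,1)$. On $A_j$ we have $\ell/\rho\leq N^{-1/3}$ and $\ell\rho^{-3}\geq mN^{1/2}$. Thus, by \eqref{Hj}, uniformly on $A_j$ as $N\to\infty$,
\[
H=1+o(1),\qquad\partial_3^2H\geq\tfrac12\ell\rho^{-3},\qquad|\partial H|^2=o(\ell\rho^{-3}).
\]
Above $A_j$ we therefore have $\alpha_N\in K_3$ and $|\Rm|\geq c\ell\rho^{-3}$, so that the integral of $|\Rm|$ over the preimage of $A_j$ is at least $c\ell^2\log N$. Since $\vol B(p_N,1)\leq2\pi\ell\int_{|x|<1}H\,dx\leq C\ell$, the quantity in the statement is at least $cN\ell\log N=c(\log N)^{1/2}$.
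\end{proof}

\begin{thebibliography}{CJLL}

\bibitem[An]{An} M.~T. Anderson, \emph{Hausdorff perturbations of Ricci-flat manifolds and the splitting theorem}, Duke Math. J. 68 (1992), 67--82.

\bibitem[Ba]{Ba} D. Bakry, \emph{\'Etude des transformations de Riesz dans les vari\'et\'es riemanniennes \`a courbure de Ricci minor\'ee}, S\'eminaire de Probabilit\'es XXI, Lecture Notes in Math. 1247 (1987), 137--172.

\bibitem[BS]{BS} H. Brezis, W.~A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973), 565--590.

\bibitem[CC1]{CC1} J. Cheeger, T.~H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996), 189--237.

\bibitem[CC2]{CC2} J. Cheeger, T.~H. Colding, \emph{On the structure of spaces with Ricci curvature bounded below.~I}, J. Differential Geom. 46 (1997), 406--480.

\bibitem[CN]{CN} J. Cheeger, A. Naber, \emph{Regularity of Einstein manifolds and the codimension $4$ conjecture}, Ann. of Math. 182 (2015), 1093--1165.

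\bibitem[CT]{CT} J. Cheeger, G. Tian, \emph{Curvature and injectivity radius estimates for Einstein $4$-manifolds}, J. Amer. Math. Soc. 19 (2006), 487--525.

\bibitem[CJLL]{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem[Ch]{Ch} P.~R. Chernoff, \emph{Essential self-adjointness of powers of generators of hyperbolic equations}, J. Funct. Anal. 12 (1973), 401--414.

\bibitem[CoN]{CoN} T.~H. Colding, A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. 176 (2012), 1173--1229.

\bibitem[CD]{CD} T. Coulhon, X.~T. Duong, \emph{Riesz transforms for $1\leq p\leq2$}, Trans. Amer. Math. Soc. 351 (1999), 1151--1169.

\bibitem[GH]{GH} G.~W. Gibbons, S.~W. Hawking, \emph{Gravitational multi-instantons}, Phys. Lett. B 78 (1978), 430--432.

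\bibitem[JL]{JL} W. Jiang, G. Liu, \emph{An $L^1$ bound for Ricci curvature on K\"ahler manifolds}, arXiv:2610.28142.

\bibitem[JN]{JN} W. Jiang, A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021), 107--222.

\bibitem[LY]{LY} P. Li, S.-T. Yau, \emph{Estimates of eigenvalues of a compact Riemannian manifold}, Proc. Sympos. Pure Math. 36 (1980), 205--239.

\bibitem[Na]{Na} A. Naber, \emph{Conjectures and open questions on the structure and regularity of spaces with lower Ricci curvature bounds}, SIGMA 16 (2020), 104.

\bibitem[NZ]{NZ} A. Naber, R. Zhang, \emph{Topology and $\eps$-regularity theorems on collapsed manifolds with Ricci curvature bounds}, Geom. Topol. 20 (2016), 2575--2664.

\bibitem[OSS]{OSS} Y. Ouyang, D. Spector, C.~B. Stockdale, \emph{A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform}, preprint, 2026.

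\bibitem[Sc]{Sc} \emph{Scalar curvature distribution, collapse and mixed tangent cones under lower Ricci bounds}, preprint, arXiv:2612.27162.

\bibitem[Wa]{Wa} M.~Y. Wang, \emph{Parallel spinors and parallel forms}, Ann. Global Anal. Geom. 7 (1989), 59--68.

\bibitem[Wi]{Wi} E. Witten, \emph{A new proof of the positive energy theorem}, Comm. Math. Phys. 80 (1981), 381--402.

\end{thebibliography}
\end{document}
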